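\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ATT}{\mathrm{ATT}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\title{\textbf{Which Way Late Covariates Move Pre-Trends, and How Far}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariate measured after a placebo window has begun adds a shock term to the adjusted pre-trend. Arora (2026) signs
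this term for one regression estimand, when the covariate is a noiseless function of a scalar index. We remove these
restrictions. With any number of covariates that rise with the past outcome, and with any noise, the placebo estimands
are lowered relative to the post-period trend whenever the propensity score rises with the late covariates. This
condition involves only observed variables, and for a broad class of data distributions it is also necessary. A
treatment that rises with the unobserved index is not enough. With exchangeable shocks, the direction then survives every
unimodal measurement error if and only if the cumulative shock is Gaussian. We also sign the shock terms of regression
event studies with contemporaneous controls, and we bound the shock terms from the late data alone. The bound has no
sensitivity parameter and is sharp in Gaussian designs.
\end{abstract}

\section{Introduction}
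\label{sec:intro}

A difference-in-differences (DiD) estimate is credible to the extent that treated and untreated units would have moved
together without the treatment. The honest confidence sets of \citet{RR} let the trends diverge after treatment by a
multiple of the largest divergence in the placebo windows before it. Anything that shrinks the placebo estimates, and
leaves the later divergence alone, therefore makes a finding look more robust than it is.

\citet{Arora} shows that adjusting for a covariate can do this. A covariate measured late has recorded the shocks that hit
the outcome during the placebo windows, and holding it fixed adds a shock term to each placebo estimand. His main result
gives the direction. If the covariate rises with the past outcome and the treatment rises with the covariate's
predictable part, the placebo estimands fall relative to the post-period trend, so a positive trend is masked. The
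result requires the covariate to be an exact, strictly increasing function of one scalar index and the cumulative shock.
It allows no measurement noise, and it is stated for the partially linear coefficient only. All three of that paper's
applications use several covariates, and for this case it leaves the sign to be estimated from an earlier measurement.

One would like to drop the restrictions and keep the conclusion. A small example shows that this cannot be done. Let
$X,\nu,\zeta,u$ be independent standard normal variables, let the dose be $D=X+\nu$, and let $u$ be the placebo change in
the outcome, so that there is no true pre-trend. Adjusting for the late covariate $Z_2=X+2\zeta+u$ gives a placebo slope
of $-1/11$, in the predicted direction. Now add an early covariate $Z_1=X+\zeta$ that shares the measurement error. The
dose rises with $X$ and is positively correlated with both covariates, yet the placebo slope becomes $+1/4$. The reversal
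can be seen in the data, because $\E[D\mid Z]=Z_1-Z_2/3$ falls with the late covariate.

Section~\ref{sec:direction} shows that the shape of this regression decides the matter in general. If the propensity
score rises with the late covariates, the direction holds for any number of covariates, discrete or continuous, and for
any noise (Proposition~\ref{prop:direction}). It holds for the usual estimand of the effect on the treated and, with the
linear propensity score, for least squares. The condition on the shocks is weaker than the earlier one, and a second part
of the proposition contains the earlier result as a special case. Neither the condition on the propensity score nor the
one on the shocks can be improved (Proposition~\ref{prop:necessary}). In particular, if the propensity score falls
anywhere, then under a smoothness condition some design reproduces the entire distribution of the pre-period data and
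has the opposite sign.

We then ask how much measurement error the original hypothesis on the index can bear. Log-concave noise is harmless, and
bimodal noise can reverse the sign. Between them lie the unimodal errors, which include heavy tails and occasional gross
errors. For exchangeable shocks, the direction is robust to all of these exactly when the cumulative shock is Gaussian
(Proposition~\ref{prop:noise}).

Two further results address gaps that \citet{Arora} points out. For regression event studies with controls dated in the
period of the outcome, his theory gives no sign because the regression weights can be negative. We show that with one
control each coefficient is pushed against the control's own event-study coefficient, whatever the weights
(Proposition~\ref{prop:event}). When no early measurement exists, he bounds the shock terms in terms of an unidentified
correlation. We show that the late data confine them to an explicit ellipsoid (Proposition~\ref{prop:bound}). With a
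binary treatment, the placebo estimand net of its shock term lies within a known distance of the midpoint of the adjusted
and unadjusted placebo estimands.

The shock term is a form of collider bias. \citet{WH} and \citet{NDO} sign such bias from the interaction between the
causes of a discrete collider. In DiD it appears as regression to the mean after matching on earlier outcomes \citep{DH},
which \citet{HM} quantify in a linear model, and \citet{DL} use monotonicity to order the DiD and lagged-outcome
estimands. \citet{CCPS} study how covariates affected by the treatment bias the estimate itself. Our representation of
the effect on the treated through the treatment odds among the untreated is the one that \citet{WSCC} use to bound
omitted-variable bias. The condition on the shocks is the expectation dependence of \citet{Wright}, and the geometry of
our bound resembles that of \citet{Leamer}. Unimodal noise has been studied in Bayesian updating by \citet{CH}, and the
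inequality behind the Gaussian case of Proposition~\ref{prop:noise} is a relative of the entropy comparisons of
\citet{AALMZ}. The converse in that proposition ends in the functional equation of \citet{KLR}.

Section~\ref{sec:setup} gives the model and Section~\ref{sec:direction} the direction of the distortion.
Section~\ref{sec:stagger} treats staggered adoption and Section~\ref{sec:bound} the size of the distortion. The appendix
contains the proofs.

\section{Difference-in-differences with late covariates}
\label{sec:setup}

We use the model of \citet{Arora}, with a vector of covariates. The treatment $D$ is binary or a real dose. There are $K$
pre-period windows and one post-period window, and $\Delta Y_s(0)$ is the untreated change in the outcome over window
$s$. The pre-period changes $\Delta Y=(\Delta Y_1,\dots,\Delta Y_K)$ are untreated and observed. The treatment and all
changes have finite second moments.

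\begin{assumption}[Late covariates]\label{ass:late}
For a predetermined vector $X_0$ and $s\in\{1,\dots,K,\post\}$,
\[
  \Delta Y_s(0)=\alpha_s+\tau_s(D,X_0)+u_s,
\]
where the shock vector $u=(u_1,\dots,u_K,u_\post)$ has mean zero and is independent of $(D,X_0)$. The covariates used for
adjustment are $Z=\psi(X_0,V,\zeta)\in\R^J$, where $V=\sum_{s\le K}\Delta Y_s$ and the noise $\zeta$ is independent of
$(D,X_0,u)$.
\end{assumption}

A \emph{design} is a choice of the functions and distributions in Assumption~\ref{ass:late}. Write
$U\coloneqq\sum_{s\le K}u_s$. Some coordinates of $Z$ may be known to be early, so that they do not depend on $V$, and
the others are called late. A function on $\R^J$ is called nondecreasing if it is nondecreasing in the late coordinates
with the early ones held fixed. This is required only on a set that contains its argument with probability one.

Let $\pi(z)\coloneqq\E[D\mid Z=z]$, which we call the propensity score also for a dose, and let $\ell(Z)$ be the linear
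projection of $D$ on $(1,Z)$. Put $\Lambda\coloneqq\E(D-\pi(Z))^2$ and $\Lambda_L\coloneqq\E(D-\ell(Z))^2$.
Table~\ref{tab:contrasts} lists three ways to contrast a variable $W$ across treatments given $Z$. Whenever one is used
we assume that its denominator is positive and that the function $h$ in its row exists and has $\E_Qh(Z)^2<\infty$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
contrast & $\beta(W)$ & population $Q$ & $h(z)$\\
\hline
partially linear, $\beta^\omega$ & $\E[(D-\pi(Z))W]/\Lambda$ & all units & $\pi(z)/\Lambda$\\
least squares, $\beta^L$ & $\E[(D-\ell(Z))W]/\Lambda_L$ & all units & $\ell(z)/\Lambda_L$\\
on the treated, $\beta^T$ & $\E\bigl[\E[W\mid D{=}1,Z]-\E[W\mid D{=}0,Z]\bigm|D{=}1\bigr]$ & untreated &
$\dfrac{\pi(z)}{1-\pi(z)}\dfrac{P(D=0)}{P(D=1)}$\\[6pt]
\hline
\end{tabular}
\caption{Three contrasts. For $\beta^T$ the treatment is binary and $h$ is the density of $Z$ among the treated relative
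to the untreated.}
\label{tab:contrasts}
\end{table}

Each row satisfies
\begin{equation}\label{eq:rep}
  \beta(W)=-\E_Q[W\,h(Z)]\qquad\text{whenever }\E[W\mid D]=0.
\end{equation}
In the first two rows this is because $\E[DW]=0$. In the third the treated mean of $W$ is zero, and $h$ reweights the
untreated to the covariates of the treated. In every case $h$ is an increasing transformation of $\pi$ or $\ell$, and
under $Q$ the shocks keep their distribution and their independence of $(D,X_0,\zeta)$.

By linearity $\beta_s\coloneqq\beta(\Delta Y_s(0))=T_s+\varepsilon_s$, with the trend term
$T_s\coloneqq\beta(\tau_s(D,X_0))$ and the shock term $\varepsilon_s\coloneqq\beta(u_s)$. For $s\le K$, $\beta_s$ is the
adjusted placebo estimand, and $\beta_\post$ is the bias of the adjusted post-period contrast. The relative-magnitude
band allows a bias of $M\max_{s\le K}|\beta_s|$. In the population it therefore covers if and only if $M$ is at least
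$M^\circ\coloneqq|\beta_\post|/\max_{s\le K}|\beta_s|$.

\begin{remark}[Dose slopes]
Let $\beta_d(W)$ be the derivative of $\E[W\mid D=d,Z]$ in $d$, averaged over units with $D=d$. If the equation
$\E[W\mid D=d]=0$ may be differentiated under the integral over $Z$, then $\beta_d$ satisfies \eqref{eq:rep} with
$Q=P(\cdot\mid D=d)$ and $h(z)=\partial_d\log f_{D\mid Z}(d\mid z)$. Proposition~\ref{prop:direction}(i) uses only
\eqref{eq:rep}, so it covers these slopes as well.
\end{remark}

\section{The direction of the distortion}
\label{sec:direction}

Proposition~2 of \citet{Arora} states that $\varepsilon_s\le\varepsilon_\post$ for $\beta^\omega$ and every $s\le K$ when
$\zeta$ is absent and
\begin{enumerate}[label=(\alph*)]
\item $Z=\Psi(A,U)$ for a scalar index $A=a(D,X_0)$, with $\Psi$ strictly increasing in both arguments,
\item $\E[D\mid A]$ is nondecreasing in $A$,
\item $\E[u_s-u_\post\mid U]$ is nondecreasing in $U$ for every $s\le K$.
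\end{enumerate}
We replace the first and third conditions by the following.
\begin{enumerate}
\item[(R)] Each coordinate of $\psi(x,v,\zeta)$ is nondecreasing in $v$.
\item[(C)] $\E[(u_s-u_\post)\one\{U>t\}]\ge0$ for every $t\in\R$ and $s\le K$.
\end{enumerate}
Condition (R) gives only the direction in which each covariate records the outcome. A covariate that falls with the
outcome is entered with a minus sign. Condition (C) follows from (c), since a nondecreasing function with mean zero has a
nonnegative integral over every upper tail.

\begin{proposition}[Direction of the distortion]\label{prop:direction}
Let Assumption~\ref{ass:late} hold.
\begin{enumerate}
\item For each contrast, if (R) and (C) hold and $h$ is nondecreasing, then $\varepsilon_s\le\varepsilon_\post$ for every
$s\le K$. If $h$ is nonincreasing, the inequality is reversed.
\item Suppose instead that $Z_j=\Psi_j(A_j,U)$ for $j\le J$ and a vector $A=a(D,X_0,\zeta)$. Let each $\Psi_j$ be strictly
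increasing in $A_j$ and nondecreasing in $U$, and free of $U$ for the early coordinates. If $\E[D\mid A]$ is
nondecreasing and (c) holds, then $\Cov(D,u_s-u_\post\mid Z)\le0$ almost surely, and $\varepsilon_s\le\varepsilon_\post$
for $\beta^\omega$ and $\beta^T$.
\end{enumerate}
\end{proposition}

Part (i) involves no index and places no restriction on the noise, the trends or the dependence among the covariates. A
favorable shock raises the late covariates and moves a unit to where treatment is more common. Untreated comparison units
are therefore drawn disproportionately from those with favorable pre-period shocks. For least squares the hypothesis is
that the late covariates have nonnegative coefficients in the regression of the treatment on all the covariates. Part
(ii) gives each covariate its own index, and its case $J=1$ without noise contains the earlier result.

The consequences for coverage are those drawn by \citet{Arora}. With stationary trends, $\tau_s=\tau$ for all $s$, either
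part gives $\beta_s\le\beta_\post$. If $\beta_\post>0$ and every $\beta_s>-\beta_\post$, then $M^\circ\ge1$, and the band
with $M=1$ fails when all the inequalities are strict. If $\beta_\post<0$, then $M^\circ\le1$.

One might hope that the outcomes could determine the sign when $h$ is not monotone. They cannot. Call the law of the
pre-period data $(D,Z,\Delta Y)$ \emph{regular} if $\Delta Y=Y^\circ+\tilde u$, where $\tilde u\sim N(0,\sigma^2I_K)$ for
some $\sigma>0$ is independent of $(D,Z,Y^\circ)$, and the density of $(Z,Y^\circ)$ given $D$ is bounded away from zero on
each bounded set of its arguments $(d,z,y)$. With a binary treatment, any law becomes regular when arbitrarily small
independent Gaussian noise is added to $Z$ and $\Delta Y$.

\begin{proposition}[The conditions are necessary]\label{prop:necessary}
Fix one of the three contrasts.
\begin{enumerate}
\item Let the law of $(D,Z,\Delta Y)$ be regular and $h$ continuous. The inequality $\varepsilon_s\le\varepsilon_\post$
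holds in every design that satisfies (R) and (C) and generates this law if and only if $h$ is nondecreasing. Otherwise
one such design has independent Gaussian shocks and $\varepsilon_s>\varepsilon_\post$ for every $s\le K$.
\item If a law of the shocks violates (C) in window $s$, then some design with these shocks satisfies (R), has $h$
nondecreasing and has $\varepsilon_s>\varepsilon_\post$.
\end{enumerate}
\end{proposition}

Under (R) and (C), monotonicity of $h$ is thus exactly what it takes for the pre-period data to establish the direction.
When it fails, a sign has to come from restrictions on unobserved variables, such as those of
Proposition~\ref{prop:direction}(ii).

\subsection{A linear design with noise}
\label{sec:noise}

Suppose that the covariates record the outcome linearly, $Z=\psi_0(X_0,\zeta)+\chi V$ with $\chi\in\R^J$, and that the
shocks are jointly Gaussian. If $h$ is continuously differentiable with an integrable gradient, \eqref{eq:rep} and the
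identity of \citet{Stein} give
\begin{equation}\label{eq:stein}
  \varepsilon_s=-\Cov(u_s,U)\;\chi'\,\E_Q[\nabla h(Z)].
\end{equation}
This extends the linear formula of \citet{Arora} to arbitrary trends and arbitrary distributions of the treatment, the
covariates and the noise. Here only the average slope of $h$ matters. Measurement error can make $h$ fall in places, so
the question is when (b) still signs the average.

Take one covariate with a positive weight on $V$, which we scale to one. Then
\begin{equation}\label{eq:additive}
  Z=X_0+V+\zeta=A+U+\zeta,\qquad A\coloneqq X_0+\sum_{s\le K}\bigl(\alpha_s+\tau_s(D,X_0)\bigr).
\end{equation}
A distribution is unimodal if its distribution function is convex to the left of some point and concave to the right.

\begin{proposition}[Measurement error]\label{prop:noise}
Consider designs of the form \eqref{eq:additive} that satisfy (b).
\begin{enumerate}
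\item If $\zeta$ has a log-concave density and (c) holds, then $\varepsilon_s\le\varepsilon_\post$ for $\beta^\omega$ and
$\beta^T$.
\item Fix a law of the shocks with $\Var(U)>0$ and $\E[u_s-u_\post\mid U]=\kappa_sU$ for some $\kappa_s>0$. For
$\beta^\omega$, the inequality $\varepsilon_s\le\varepsilon_\post$ holds in every such design with unimodal $\zeta$ if and
only if $U$ is Gaussian. For Gaussian $U$ it also holds for $\beta^T$ when $\E[D\mid A]$ is bounded away from one.
\item For shocks as in (ii) with $U$ Gaussian, some design in which $\zeta$ takes two values has
$\varepsilon_s>\varepsilon_\post$ for $\beta^\omega$.
\end{enumerate}
\end{proposition}

The condition on the shocks in (ii) holds with $\kappa_s=1/K$ when the pre-period shocks are exchangeable and the
post-period shock is independent of them. With Gaussian shocks the error may be skewed or as heavy-tailed as the Cauchy
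distribution. The propensity score need not then be monotone, but it is ordered across any two values of the covariate
that have the same density, and this is enough to sign its average slope. With any other distribution of $U$, a symmetric
mixture of a normal error and a widely spread Laplace error reverses the direction for some binary treatment. So the
assumption that $\zeta$ is absent cannot simply be deleted from the earlier result, even for symmetric unimodal noise.

\section{Staggered adoption}
\label{sec:stagger}

Let $G$ be the first treated period. When each cohort is compared with the never-treated units using covariates from its
base period, each comparison is a two-group design and Proposition~\ref{prop:direction} applies to it. If the hypotheses
hold in every cohort, the inequality passes to any average with common nonnegative cohort weights.

Regression event studies instead control for the covariates $X_t\in\R^J$ of each period $t=1,\dots,\bar t$. Write the
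model in levels as
\[
  Y_t(0)=g_t(G,X_0)+\eta_t,\qquad X_t=\psi_t\bigl(X_0,\,Y_t(0)-Y_1(0),\,\zeta\bigr),
\]
where $(\eta_1,\dots,\eta_{\bar t})$ has mean zero and is independent of $(G,X_0,\zeta)$, and second moments are finite.
The regression contains unit effects, period effects, event-time indicators and $X_t$, and we assume that its
coefficients on the last two are unique. The shock term $\varepsilon_e$ of event time $e$ is the coefficient on that
indicator when $\eta_t$ is the dependent variable. Run the same event study without controls and with $X_t$ as the
dependent variable. Let $\lambda_e\in\R^J$ be its coefficient at event time $e$ and $\tilde X_t$ its residual, and put
$\Omega\coloneqq\sum_t\E[\tilde X_t\tilde X_t']$ and $\bar\eta\coloneqq\sum_t\eta_t/\bar t$.

\begin{proposition}[Contemporaneous controls]\label{prop:event}
Suppose that each $\psi_t$ is nondecreasing in its second argument and that
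$\E[(\eta_t-\bar\eta)\one\{\eta_t-\eta_1>x\}]\ge0$ for all $t$ and $x$. Then there is a vector $b\ge0$, common to all
event times, with
\[
  \varepsilon_e=-\lambda_e'\Omega^{-1}b.
\]
Hence $\varepsilon_e\le0$ if $\Omega^{-1}\lambda_e\ge0$, and $\varepsilon_e\ge0$ if $\Omega^{-1}\lambda_e\le0$. With one
covariate, the shock terms are a common nonpositive multiple of the covariate's own event-study coefficients.
\end{proposition}

The condition on $\eta$ holds when the $\eta_t$ are independent and identically distributed, and when they form a random
walk with independent and identically distributed steps. In both cases $\E[\eta_t-\bar\eta\mid\eta_t-\eta_1]$ is linear
with a nonnegative slope. The signs of the regression weights play no role, because the same weights produce
$\lambda_e$, which is observed. If a single control was rising in the treated units before treatment, its placebo
coefficients are negative. The shock terms are then nonnegative, and they work against the negative placebo coefficients
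of a rising outcome.

\section{Bounding the distortion}
\label{sec:bound}

The size of the shock terms is restricted even when $X_0$ is never observed, because the shock and the trend are
uncorrelated parts of an observed change. Let $\mathcal S$ be the set of pre-period windows. For $\beta^T$ it may also
include the post-period window, since $Q$ contains only untreated units. Define
\[
  \tilde Y\coloneqq\bigl(\Delta Y_s(0)-\E[\Delta Y_s(0)\mid D]\bigr)_{s\in\mathcal S},\qquad
  \xi\coloneqq h(Z)-\E[h(Z)\mid D],
\]
and the identified moments $\Sigma\coloneqq\E_Q[\tilde Y\tilde Y']$, $v\coloneqq\E_Q\xi^2$ and
$c\coloneqq-\E_Q[\tilde Y\xi]$. We take $\Sigma$ to be nonsingular.

\begin{proposition}[Sharp bounds from the late data]\label{prop:bound}
\leavevmode
\begin{enumerate}
\item Under Assumption~\ref{ass:late} alone, the vector $\varepsilon=(\varepsilon_s)_{s\in\mathcal S}$ lies in
\[
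  \mathcal E\coloneqq\bigl\{x:(x-c/2)'\Sigma^{-1}(x-c/2)\le v/4\bigr\}.
\]
In particular $|\varepsilon_s-c_s/2|\le r_s\coloneqq\frac12\sqrt{v\,\Sigma_{ss}}$.
\item Consider $\beta^L$, or $\beta^\omega$ with $\pi$ linear, and let $h$ be nonconstant. Suppose that, given $D$,
$(\Delta Y,Z)$ is Gaussian with a nonsingular covariance that does not depend on $D$. Then $\mathcal E$ is the closure of
the set of values of $\varepsilon$ over designs that generate the law of $(D,Z,\Delta Y)$. If $J=1$ and $h$ is increasing,
the set of values over such designs that also satisfy (R), (C) and $\varepsilon_\post=0$ is exactly
$\mathcal E\cap\{x\le0\}$.
\end{enumerate}
\end{proposition}

By \eqref{eq:rep}, $c_s=\beta(\tilde Y_s)$. With a binary treatment and $s\le K$ this equals $\beta_s-\beta_s^0$, where
$\beta_s^0$ is the placebo estimand without covariates, so
\[
  \Bigl|\,T_s-\frac{\beta_s+\beta_s^0}{2}\Bigr|\le r_s.
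\]
The same holds for a dose when $\E[\Delta Y_s\mid D]$ is linear. Proposition~7 of \citet{Arora} gives
$|\varepsilon_s|\le|\rho_s|B_s$ for $\beta^\omega$, where $B_s=\sqrt{\Sigma_{ss}/\Lambda}$ and the correlation $\rho_s$
must be restricted by the researcher. Since $\Lambda^2v\le\E(\pi(Z)-D)^2=\Lambda$ and $|c_s|\le2r_s$, our interval lies
inside $[-B_s,B_s]$ and is at most half as long.

\begin{corollary}[A band with late covariates]\label{cor:band}
Let Assumption~\ref{ass:late} hold and let the trend terms satisfy the benchmark $|T_\post|\le M\max_{s\le K}|T_s|$. For
$\beta^T$, with $m_Z=\ATT+\beta_\post$ the adjusted post-period contrast,
\[
  \bigl|\ATT-(m_Z-c_\post/2)\bigr|\le r_\post+M\max_{s\le K}\bigl(|\beta_s-c_s/2|+r_s\bigr).
\]
For any of the contrasts, if $\varepsilon_\post=0$, then $|\beta_\post|\le M\max_{s\le K}(|\beta_s-c_s/2|+r_s)$. If also
$\varepsilon_s\le\varepsilon_\post$, then $T_s\in[\beta_s,\ \beta_s-c_s/2+r_s]$.
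\end{corollary}

For a sense of scale, take the first simulation design of \citet{Arora}. It has $K=2$, $D=0.8X_0+\nu$, changes
$X_0+0.3D+u_s$ and $Z=X_0+0.5V$, with $X_0$, $\nu$ and the shocks independent standard normal. Direct calculation gives
$\beta_s=0.04$ against a post-period bias of $0.26$, so the usual band with $M=1$ misses the effect. Here
$\beta_s^0=0.79$ and $r_s=0.47$, and the corollary places $T_s$ in $[0.04,0.89]$, which contains the true value $0.26$.
The earlier bound with an unrestricted correlation gives $[0.04,1.41]$. The design is Gaussian, so neither end of our
interval can be moved inward without a further assumption, such as serial independence of the shocks.

\section{Conclusion}
\label{sec:conclusion}

The direction in which late covariates move the pre-trends can be established from the propensity score, with no common
index and no restriction on the noise. For regular data, monotonicity of the propensity score is also necessary. The
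hypothesis that the treatment rises with an unobserved index is more fragile. With exchangeable shocks, it withstands all
unimodal measurement errors only when the cumulative shock is Gaussian. The late data also bound the size of the
distortion, and the bound gives a band that needs no sensitivity parameter besides $M$.

Some questions remain. We have not determined whether (a)--(c) suffice when log-concave noise is added to a nonlinear
$\Psi(A,U)$ and the resulting propensity score is not monotone. Sharpness of the ellipsoid is proved only for Gaussian
designs. All results concern population quantities, so a reported band must also allow for sampling error in $c$,
$\Sigma$ and $v$.

\appendix
\section{Proofs}

By \eqref{eq:rep}, for every contrast,
\begin{equation}\label{eq:wedge}
  \varepsilon_\post-\varepsilon_s=\E_Q[(u_s-u_\post)\,h(Z)].
\end{equation}
We use the following standard property of expectation dependence \citep{Wright}.

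\begin{lemma}\label{lem:ed}
Let $\E W=0$, $\E W^2<\infty$ and $\E[W\one\{S>t\}]\ge0$ for all $t$. If $H$ is nondecreasing on a set that contains $S$
almost surely and $\E H(S)^2<\infty$, then $\E[WH(S)]\ge0$.
\end{lemma}

\begin{proof}
Up to a null set, the event $\{H(S)>y\}$ is empty, the whole space, or of the form $\{S>t\}$ or $\{S\ge t\}$. In each case
$\E[W\one\{H(S)>y\}]\ge0$, in the last by taking a limit. Integrating over $y$ proves the claim for bounded $H$, and
truncation extends it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direction}]
(i) Work under $Q$ and condition on $(D,X_0,\zeta)$, which leaves the law of the shocks unchanged. Then $V$ is $U$ plus a
constant. By (R), raising $U$ weakly raises the late coordinates of $Z$ and leaves the early ones fixed. So, for almost
every value of $(D,X_0,\zeta)$, $h(Z)$ is a square-integrable function of $U$ that is nondecreasing on a set of full
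probability. Lemma~\ref{lem:ed} and (C) show that the conditional expectation of $(u_s-u_\post)h(Z)$ is nonnegative.
Average and use \eqref{eq:wedge}. For nonincreasing $h$, apply the argument to $-h$.

(ii) Let $f(A)\coloneqq\E[D\mid A]$ and $k(U)\coloneqq\E[u_s-u_\post\mid U]$. The shocks are independent of $(D,A)$ and $Z$
is a function of $(A,U)$, so $\Cov(D,u_s-u_\post\mid Z)=\Cov(f(A),k(U)\mid Z)$. Let $(A',U')$ be a copy of $(A,U)$ that is
conditionally independent of it given $Z$. Then $\Psi_j(A_j,U)=\Psi_j(A_j',U')$ for all $j$, almost surely. If $U<U'$,
monotonicity of $\Psi_j$ forces $A_j\ge A_j'$, with equality in the early coordinates, and so $f(A)\ge f(A')$. The case
$U>U'$ is symmetric. Hence
\[
  2\,\Cov(f(A),k(U)\mid Z)=\E\bigl[(f(A)-f(A'))(k(U)-k(U'))\bigm|Z\bigr]\le0.
\]
Finally, $\beta^\omega(W)=\E[\Cov(D,W\mid Z)]/\Lambda$ and $\beta^T(W)=\E[\Cov(D,W\mid Z)/\Var(D\mid Z)\mid D=1]$ both
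weight the conditional covariances nonnegatively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
(i) Sufficiency is Proposition~\ref{prop:direction}(i). Suppose that $h$ is not nondecreasing. By continuity there are a
late coordinate $j$, a number $\delta>0$ and a ball $B$ such that $h(z+\delta\mathbf e_j)<h(z)$ for all $z\in B$. We give a
small share of the units a covariate that records the outcome across this step, without changing the law of the data.

Choose a bounded set $I$ with $Q(D\in I)>0$. Draw $D$ from its law given $D\in I$, draw $z$ uniformly from $B$, and draw
$Y^\circ$ uniformly from the cylinder $\{y:|\one'y|\le1,\ \|y-(\one'y/K)\one\|\le1\}$, all independently. Put
$\theta\coloneqq\one'Y^\circ$, and let $P_1$ be the law of $(D,\ z+\delta\mathbf e_j\one\{\theta>0\},\ Y^\circ)$. With
respect to the product of the law of $D$ and Lebesgue measure, $P_1$ has a bounded density with bounded support. By
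regularity the given law of $(D,Z,Y^\circ)$ can therefore be written as $(1-w)P_0+wP_1$ for some $w\in(0,1)$ and some
probability measure $P_0$.

Under $P_1$, add the independent vector $\tilde u$ to obtain $\Delta Y$. Then $V=\theta+\one'\tilde u$, and the pair
$(\theta,\one'\tilde u)$ is independent of $(D,z)$ and of the component of $\Delta Y$ orthogonal to $\one$. Hence
$P_1(\theta>0\mid D,z,\Delta Y)=g(V)$ for a function $g$. It is strictly increasing, because the Gaussian location family
has a strictly monotone likelihood ratio.

Now define the design. A unit is of type $1$ with probability $w$ and of type $0$ otherwise. Type $0$ draws
$(D,z,Y^\circ)$ from $P_0$, and type $1$ draws it as in the second paragraph. Let $X_0=(\text{type},z,Y^\circ)$,
$\alpha_s=0$, $\tau_s=Y_s^\circ$ for $s\le K$ and $\tau_\post=0$. Let the $K+1$ shocks be independent $N(0,\sigma^2)$ and
let $\zeta$ be uniform on $[0,1]$. Set
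\[
  Z=z\quad\text{for type }0,\qquad Z=z+\delta\mathbf e_j\one\{\zeta\le g(V)\}\quad\text{for type }1.
\]
For type $1$, the indicator has the same conditional law given $(D,z,\Delta Y)$ as $\one\{\theta>0\}$. So the design
generates the given law of $(D,Z,\Delta Y)$, and in particular the given $h$. It satisfies (R), and it satisfies (C)
because $\E[u_s-u_\post\mid U]=U/K$. Moreover
\[
  \E_Q[h(Z)\mid u]=\text{const}-Q(\text{type }1)\;\E\bigl[h(z)-h(z+\delta\mathbf e_j)\bigr]\;\E[g(\theta+U)\mid U],
\]
where the expectations on the right are for type $1$. This is a strictly decreasing function of $U$, so its covariance
with $U/K$ is negative. By \eqref{eq:wedge}, $\varepsilon_s>\varepsilon_\post$ for every $s\le K$.

(ii) Choose $t$ with $\E[(u_s-u_\post)\one\{U>t\}]<0$, which forces $0<P(U>t)<1$. Let $X_0$ be a fair binary variable,
$P(D=1\mid X_0)=(1+X_0)/3$, all $\alpha_r$ and $\tau_r$ zero, and $Z=X_0\one\{V>t\}$. Then (R) holds and
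$\pi(1)=2/3>\pi(0)$, so $h(1)>h(0)$ for each contrast. By \eqref{eq:wedge},
$\varepsilon_\post-\varepsilon_s=(h(1)-h(0))\,Q(X_0=1)\,\E[(u_s-u_\post)\one\{U>t\}]<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
(i) A log-concave location family has a monotone likelihood ratio \citep{KR}. The conditional law of $A$ given $A+\zeta$
is therefore stochastically increasing, and $\E[D\mid A+\zeta]=\E[\,\E[D\mid A]\mid A+\zeta]$ is nondecreasing. Apply
Proposition~\ref{prop:direction}(ii) with the index $A+\zeta$.

In the rest of the proof, $Z$ depends on the shocks only through $U$, so \eqref{eq:wedge} becomes
\begin{equation}\label{eq:wedgeU}
  \varepsilon_\post-\varepsilon_s=\kappa_s\,\E_Q[U\,h(Z)].
\end{equation}

(ii) \emph{Sufficiency.} Let $U$ be Gaussian and $\zeta$ unimodal. The density $p$ of $U+\zeta$ is positive and smooth,
has a bounded derivative and vanishes at infinity. The convolution of a log-concave density with a unimodal law is
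unimodal \citep{Ibragimov}, so $p$ is nondecreasing up to some $x_0$ and nonincreasing after it. Under $Q$ the density of
$Z$ is $q(z)=\E_Qp(z-A)$, and
\[
  h(z)=\E_Q[f(A)\,p(z-A)]/q(z)
\]
for a nondecreasing, square-integrable $f$. For $\beta^\omega$, $f=\E[D\mid A]/\Lambda$. For $\beta^T$, $f$ is the density
of $A$ among the treated relative to the untreated, a multiple of the odds of $\E[D\mid A]$.

Differentiating gives $h'(z)=\Cov_Q\bigl(f(A),(p'/p)(Z-A)\mid Z=z\bigr)$. The variable
$(p'/p)(U+\zeta)=-\E[U\mid U+\zeta]/\Var(U)$ is square-integrable, so $\E_Q|h'(Z)|<\infty$ by the Cauchy--Schwarz
inequality. Stein's identity gives $\E_Q[Uh(Z)]=\Var(U)\int h'q$, and it remains to show that $\int h'q\ge0$.

We claim that $h(z)\le h(z')$ whenever $z<z'$ and $q(z)=q(z')$. Put $\Delta(a)\coloneqq p(z'-a)-p(z-a)$. This function is
nonpositive for $a\le z-x_0$, nondecreasing on $[z-x_0,z'-x_0]$ and nonnegative for $a\ge z'-x_0$. So the set where it is
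negative lies to the left of the set where it is positive. Also $\E_Q\Delta(A)=q(z')-q(z)=0$. If $\Delta(A)=0$ almost
surely, then $h(z)=h(z')$. Otherwise both sets have positive probability, and there is a constant $f_0$ with
$(f(A)-f_0)\Delta(A)\ge0$ almost surely. Then
\[
  q(z)\,\bigl(h(z')-h(z)\bigr)=\E_Q\bigl[(f(A)-f_0)\Delta(A)\bigr]\ge0,
\]
which proves the claim. For $y>0$ the set $\{q>y\}$ is open and bounded. It is thus a countable disjoint union of
intervals $(z,z')$ with $q(z)=q(z')=y$, and $h'$ is integrable on it. The claim gives $\int_{\{q>y\}}h'\ge0$, and by
Fubini's theorem $\int h'q=\int_0^\infty\int_{\{q>y\}}h'(z)\,dz\,dy\ge0$.

\emph{Necessity.} Suppose that the inequality holds for every unimodal $\zeta$. Let $A$ have finite support and let $f$
be nondecreasing with $\E f(A)=0$. Take $X_0=A$, zero trends and intercepts, and a binary treatment with
$P(D=1\mid A)=1/2+\iota f(A)$ for a small $\iota>0$. This design satisfies (b), so \eqref{eq:wedgeU} gives
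\begin{equation}\label{eq:hyp}
  \E\bigl[U\;\E[f(A)\mid A+U+\zeta]\bigr]\ge0\qquad\text{for every unimodal }\zeta.
\end{equation}
Let $\phi$ be the standard normal density, and now put $p(x)\coloneqq\E\phi(x-U)$ and $g(x)\coloneqq\E[U\phi(x-U)]$. Both
are bounded and integrable and vanish at infinity. For a measure $\mu$ with finite support write
$\mu p(z)\coloneqq\int p(z-a)\,\mu(da)$, define $\mu g$ likewise, and let $|\mu|$ be the total mass.

\emph{Step 1: a limit of gross errors.} Fix a nonzero $\mu\ge0$ and let $A$ have law $\mu/|\mu|$. For large $L$, let
$\zeta$ be standard normal with probability $\theta\coloneqq|\mu|/(2L)$, and otherwise equal to $L\Gamma$, where $\Gamma$
has density $e^{-|x|}/2$. This law is symmetric and unimodal. The regression of $f(A)$ on $Z$ is
\[
  m_L(z)=\frac{(f\mu)p(z)+(1-\theta)\,\E[f(A)e^{-|z-A-U|/L}]}{\mu p(z)+(1-\theta)\,\E[e^{-|z-A-U|/L}]},
  \qquad |m_L|\le\max|f|.
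\]
Let $L\to\infty$ and recall that $\E f(A)=0$. Then $m_L\to(f\mu)p/(1+\mu p)$ pointwise, and $m_L(x+Ly)\to0$ for every $x$
and every $y\ne0$. With $M_L(x)\coloneqq\E m_L(x+L\Gamma)$, the two components of $\zeta$ give
\[
  2L\,\E[U\,m_L(Z)]=\int m_L\cdot\mu g+2(1-\theta)\,L\,\E[U\,M_L(A+U)].
\]
The function $LM_L'(x)=\E[m_L(x+L\Gamma)\operatorname{sgn}\Gamma]$ is bounded by $\max|f|$ and tends to zero pointwise.
Since $U$ has mean zero and finite variance and is independent of $A$, dominated convergence gives
\[
  L\,\E[U\,M_L(A+U)]=\E\Bigl[U\int_0^U LM_L'(A+t)\,dt\Bigr]\longrightarrow0.
\]
So \eqref{eq:hyp} implies
\begin{equation}\label{eq:limit}
  \int\frac{(f\mu)p\cdot\mu g}{1+\mu p}\ge0.
\end{equation}

\emph{Step 2: the inequality is an identity.} Put $\mathcal B(\mu)\coloneqq\int\mu p\cdot\mu g/(1+\mu p)$. Given two
nonzero measures $\mu_0,\mu_1\ge0$ with finite support, let $\mu$ be the sum of $\mu_0$ and of $\mu_1$ shifted to the
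right by a large $R$. Let $f=-|\mu_1|$ on the first part and $f=|\mu_0|$ on the second, so that $f$ is nondecreasing with
mean zero. In \eqref{eq:limit}, split $\mu g$ into its two parts and let $R\to\infty$, shifting the variable of
integration in the second part. Dominated convergence gives
\[
  |\mu_0|\,\mathcal B(\mu_1)-|\mu_1|\,\mathcal B(\mu_0)\ge0.
\]
The roles of $\mu_0$ and $\mu_1$ can be exchanged, so $\mathcal B(\mu)/|\mu|$ is the same for all $\mu$. As $t\downarrow0$,
\[
  \mathcal B(t\mu)=t^2\int\mu p\cdot\mu g-t^3\int(\mu p)^2\mu g+O(t^4).
\]
The common value is therefore zero, and $\int(\mu p)^2\mu g=0$ for every $\mu$. Let $\mu$ have masses $w_1,w_2,w_3$ at
$a_1,a_2,a_3$. The coefficient of $w_1w_2w_3$ in this cubic form must vanish, so
\[
  \sum_{i=1}^3\int g(z-a_i)\prod_{j\ne i}p(z-a_j)\,dz=0\qquad\text{for all }a_1,a_2,a_3.
\]

\emph{Step 3: the characteristic function.} Set $a_3=0$ and take the Fourier transform in $(a_1,a_2)$. Let $\varphi$ be
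the characteristic function of $U$. The transforms of $p$ and $g$ are $\varphi(t)e^{-t^2/2}$ and
$-\mathrm i\varphi'(t)e^{-t^2/2}$, so
\[
  \sum_{i=1}^3\varphi'(t_i)\prod_{j\ne i}\varphi(t_j)=0\qquad\text{whenever }t_1+t_2+t_3=0.
\]
This is the equation of \citet{KLR}, and it is quickly solved. Near zero the function $\rho\coloneqq\varphi'/\varphi$ is
continuously differentiable and satisfies $\rho(t_1)+\rho(t_2)+\rho(-t_1-t_2)=0$. Differentiating in $t_1$ at zero shows
that $\rho'$ is constant. Hence $\varphi(t)=\exp(-\Var(U)t^2/2)$ near zero. So $U$ has all the moments of a Gaussian
variable, and these determine its law.

(iii) Let $\zeta=\pm L$ and $A\in\{0,2L-1\}$, each with equal probabilities. Put $f(0)=-1$ and $f(2L-1)=1$, and use the
design that led to \eqref{eq:hyp}. Then $A+\zeta$ equals $-L$, $L$, $L-1$ or $3L-1$, with $f(A)=-1,-1,1,1$ respectively.
Let $m_L(z)\coloneqq\E[f(A)\mid Z=z]$ and let $p_U$ be the density of $U$. As $L\to\infty$, $m_L(x-L)\to-1$ and
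$m_L(x+3L-1)\to1$, while
\[
  m_L(x+L)\longrightarrow m_*(x)\coloneqq\frac{p_U(x+1)-p_U(x)}{p_U(x+1)+p_U(x)},
\]
which is strictly decreasing. By dominated convergence
$\E[Um_L(Z)]\to\frac14\E[U(m_*(U)+m_*(U-1))]<0$. So \eqref{eq:wedgeU} is negative for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
Since $\E[\eta_t\mid G]=0$, the event study of $\eta_t$ without controls has zero coefficients. With controls, the
coefficient on $X_t$ is $\Omega^{-1}b$, where $b\coloneqq\sum_t\E[\tilde X_t\eta_t]$, by the Frisch--Waugh theorem. The
omitted-variable formula then gives $0=\varepsilon_e+\lambda_e'\Omega^{-1}b$. The residual $\tilde X_t$ is $X_t$ minus its
average over periods minus a function of $(G,t)$, so $b=\sum_t\E[X_t(\eta_t-\bar\eta)]$. Given $(G,X_0,\zeta)$, each
coordinate of $X_t$ is a nondecreasing function of $\eta_t-\eta_1$. Lemma~\ref{lem:ed} shows that every term of the sum is
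nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
In this proof $u$ and $\tau$ are restricted to the windows in $\mathcal S$.

(i) We have $\tilde Y=u+\tilde\tau$ with $\tilde\tau\coloneqq\tau-\E[\tau\mid D]$. Under $Q$ the two parts have mean zero
and are independent, so $u-\tilde\tau$ has the same covariance matrix $\Sigma$ as $u+\tilde\tau$. By \eqref{eq:rep} and
the independence of $u$ and $D$, $\varepsilon=-\E_Q[u\xi]$. Hence
\[
  \varepsilon-c/2=-\tfrac12\,\E_Q[(u-\tilde\tau)\xi].
\]
The Cauchy--Schwarz inequality gives $|a'(\varepsilon-c/2)|\le\frac12\sqrt{v\,a'\Sigma a}$ for every vector $a$. The choice
$a=\Sigma^{-1}(\varepsilon-c/2)$ gives the ellipsoid, and unit vectors give the intervals.

(ii) The residual of $(\Delta Y,Z)$ given $D$ is Gaussian and independent of $D$, and $\xi$ is a nonzero linear function
of the residual of $Z$. So $\xi_\perp\coloneqq\xi+c'\Sigma^{-1}\tilde Y$ is independent of $\tilde Y$ and has variance
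$\varrho\coloneqq v-c'\Sigma^{-1}c>0$. Fix $x\in\mathcal E$ with $\one'x\ne0$. Membership in $\mathcal E$ can be written as
\[
  x'\Sigma^{-1}x+\varrho/4\le\lambda^2,\qquad\text{where }\lambda^2\coloneqq c'\Sigma^{-1}x+\varrho/2.
\]
Take $\lambda>0$. The variable $(\xi_\perp/2-x'\Sigma^{-1}\tilde Y)/\lambda$ then has variance at most one. Add an
independent centered Gaussian variable to obtain $W\sim N(0,1)$, which is independent of $D$. Its covariances are
\[
  b\coloneqq\Cov(\tilde Y,W)=-x/\lambda,\qquad \Cov(\xi,W)=(\varrho/2+c'\Sigma^{-1}x)/\lambda=\lambda.
\]
Let $l\coloneqq\Cov(Z,W)$, and define $u\coloneqq bW$ and $X_0\coloneqq(Y^\circ,Z^\circ)\coloneqq(\Delta Y-bW,\ Z-lW)$.
The residual of $X_0$ given $D$ is jointly Gaussian with $W$ and uncorrelated with it, and the pair is independent of $D$.
So $W$ is independent of $(D,X_0)$. With $\alpha_s=0$ and $\tau_s=Y^\circ_s$ we have $\Delta Y=\tau+u$, and since
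$\one'b\ne0$,
\[
  Z=Z^\circ+\frac{l}{\one'b}\,\bigl(V-\one'Y^\circ\bigr).
\]
Take $u_\post=0$. This design satisfies Assumption~\ref{ass:late}, generates the given law and has
$\varepsilon=-\E[u\xi]=-b\lambda=x$. The points with $\one'x\ne0$ are dense in $\mathcal E$, which together with (i) proves
the first claim.

Now let $J=1$ and $h$ be increasing. Proposition~\ref{prop:direction}(i) and part (i) show that the values lie in
$\mathcal E\cap\{x\le0\}$. For a nonzero $x$ in this set, the construction has $b\ge0$ and $\one'b>0$. It also has $l>0$,
because $\lambda$ is $l$ times the slope of $h$. So (R) and (C) hold. The point $x=0$ is attained with $u=0$ and
$X_0=(\Delta Y,Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
Since $T_s=\beta_s-\varepsilon_s$, Proposition~\ref{prop:bound}(i) gives $|T_s-(\beta_s-c_s/2)|\le r_s$ for $s\le K$. For
$\beta^T$ it also gives $|\varepsilon_\post-c_\post/2|\le r_\post$. The first two claims follow from
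$\beta_\post=T_\post+\varepsilon_\post$ and the triangle inequality. In the last, $\varepsilon_s\le0$ gives
$T_s\ge\beta_s$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Aishwarya et~al.(2022)]{AALMZ} Aishwarya, G., I. Alam, D. Li, S. Myroshnychenko and O. Zatarain-Vera (2022).
Entropic exercises around the Kneser--Poulsen conjecture. arXiv:2210.12842.
\bibitem[Arora(2026)]{Arora} Arora, P. (2026). When covariates mask pre-trends. arXiv:2611.03079.
\bibitem[Caetano et~al.(2026)]{CCPS} Caetano, C., B. Callaway, S. Payne and H. Sant'Anna (2026). Difference-in-differences
with ``bad controls''. arXiv:2608.03881.
\bibitem[Chambers and Healy(2012)]{CH} Chambers, C. P. and P. J. Healy (2012). Updating toward the signal.
\emph{Economic Theory} 50, 765--786.
\bibitem[Daw and Hatfield(2018)]{DH} Daw, J. R. and L. A. Hatfield (2018). Matching and regression to the mean in
difference-in-differences analysis. \emph{Health Services Research} 53, 4138--4156.
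\bibitem[Ding and Li(2019)]{DL} Ding, P. and F. Li (2019). A bracketing relationship between difference-in-differences
and lagged-dependent-variable adjustment. \emph{Political Analysis} 27, 605--615.
\bibitem[Ham and Miratrix(2022)]{HM} Ham, D. W. and L. Miratrix (2022). Benefits and costs of matching prior to a
difference in differences analysis when parallel trends does not hold. arXiv:2205.08644.
\bibitem[Ibragimov(1956)]{Ibragimov} Ibragimov, I. A. (1956). On the composition of unimodal distributions.
\emph{Theory of Probability and Its Applications} 1, 255--260.
\bibitem[Kagan et~al.(1965)]{KLR} Kagan, A. M., Yu. V. Linnik and C. R. Rao (1965). On a characterization of the normal
law based on a property of the sample average. \emph{Sankhy\=a A} 27, 405--406.
\bibitem[Karlin and Rubin(1956)]{KR} Karlin, S. and H. Rubin (1956). The theory of decision procedures for distributions
with monotone likelihood ratio. \emph{Annals of Mathematical Statistics} 27, 272--299.
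\bibitem[Leamer(1982)]{Leamer} Leamer, E. E. (1982). Sets of posterior means with bounded variance priors.
\emph{Econometrica} 50, 725--736.
\bibitem[Nguyen et~al.(2016)]{NDO} Nguyen, T. Q., A. Dafoe and E. L. Ogburn (2016). The magnitude and direction of
collider bias for binary variables. arXiv:1609.00606.
\bibitem[Rambachan and Roth(2023)]{RR} Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends.
\emph{Review of Economic Studies} 90, 2555--2591.
\bibitem[Stein(1981)]{Stein} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution.
\emph{Annals of Statistics} 9, 1135--1151.
\bibitem[Wang et~al.(2026)]{WSCC} Wang, J., P. H. C. Sant'Anna, V. Chernozhukov and C. Cinelli (2026). Omitted variable
bias in difference-in-differences designs. arXiv:2609.19386.
\bibitem[Wellman and Henrion(1993)]{WH} Wellman, M. P. and M. Henrion (1993). Explaining ``explaining away''.
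\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 15, 287--292.
\bibitem[Wright(1987)]{Wright} Wright, R. (1987). Expectation dependence of random variables, with an application in
portfolio theory. \emph{Theory and Decision} 22, 111--124.
\end{thebibliography}

\end{document}
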